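\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.6cm]{geometry}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sh}{\mathbf{S}}
\newcommand{\Dt}{\mathbf{D}_t}
\newcommand{\la}{\lambda}
\newcommand{\pd}{\partial}
\newcommand{\Th}{\Theta}
\newcommand{\hTh}{\widehat{\Theta}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mer}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\oK}{\overline{K}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
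\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title[Complete trace invariants of semi-discrete Lax representations]
{Complete trace invariants of semi-discrete Lax representations
and criteria for nonremovability of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $d\times d$ matrix Lax representations (MLRs) of evolutionary
differential-difference equations with $N$ components. The matrices are rational in the
independent and dynamical variables and meromorphic in a parameter $\la$.
S.~Igonin has attached to an MLR gauge-covariant matrices $\Delta^1,\dots,\Delta^N$ and a
covariant shift $\nabla$. From the spectra of the $\Delta^j$ he obtained sufficient
conditions for nonremovability of $\la$ and necessary conditions for gauge equivalence.

We prove that the matrices $\nabla^k(\Delta^j)$ span an algebraic Lie algebra, and we
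deduce the following.
\begin{itemize}
\item For any MLR, the traces $\Tr(\Delta^i\,\nabla^k(\Delta^j))$, $0\le k\le d^2$, are
independent of $\la$ if and only if, in the diagonal blocks of the MLR, the parameter can
be moved into a tensor factor free of dynamical variables.
\item For strongly irreducible MLRs, one explicit determinant is a complete gauge
invariant, up to a scalar factor free of dynamical variables. For such MLRs we obtain a
necessary and sufficient condition for removability of $\la$.
\item If one of the above traces depends on $\la$, then $\la$ cannot be removed even by
gauge transformations rational in arbitrary $\la$-independent nonlocal variables.
\end{itemize}
The last result applies to all Miura-type modifications of the equation. It also gives a
nonremovability test for Lax pairs of partial difference equations.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{An overview of the results}

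This paper concerns two questions about Lax pairs of differential-difference equations.
When are two matrix Lax representations (MLRs) related by a gauge transformation (GT)?
When can the parameter $\la$ of an MLR be removed by a GT? The second question arises
whenever a Lax pair is offered as evidence of integrability.

We work in the setting of S.~Igonin~\cite{Ig1}. Equations have any number $N$ of
components. Equations, MLRs and GTs may involve $n$, $t$ and any finite number of shifts
of the unknown function $u$. To a $d\times d$ MLR $(M,W)$ the papers~\cite{Ig1,Ig2} attach
matrices $\Delta^1,\dots,\Delta^N$ and an operator $\nabla$, recalled
in~\eqref{delta} below. The main results of~\cite{Ig1} rest on the gauge invariance of
the characteristic polynomials of the $\Delta^j$, computed either directly or after a
Miura-type transformation (MT). Equality of these polynomials is necessary for gauge
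equivalence, and their dependence on $\la$ is sufficient for nonremovability.
No converse statements are given there. For the standard MLRs of the Volterra and Toda
lattices the directly computed polynomials do not contain $\la$, and one has to look for a
suitable MT.

We use the following gauge invariants, where $z$ and $\xi_{jk}$ are indeterminates:
\begin{gather}
\label{Q}
Q^{ij}_k=\Tr\big(\Delta^i\cdot\nabla^k(\Delta^j)\big),\qquad
i,j=1,\dots,N,\qquad k=0,\dots,d^2,\\
\label{P}
P_M(z,\xi)=\det\Big(z\cdot\Id-\sum_{j=1}^N\sum_{k=0}^{d^2}\xi_{jk}\nabla^k(\Delta^j)\Big).
\end{gather}
The range of $k$ depends neither on the order of the equation nor on the number of shifts
in $M$. We call an MLR \emph{strongly irreducible} if the matrices $\nabla^k(\Delta^j)$
generate the full matrix algebra. Our results are as follows.

\smallskip\noindent
\textbf{a) Necessary and sufficient conditions on the parameter.}
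\begin{itemize}
\item A parameter can be inserted into any MLR artificially, for instance by replacing
$M$ with $\la M$. Definition~\ref{dsplit} describes the general form of this situation,
in which we say that $\la$ \emph{splits off}. A removable parameter always splits off.
Theorem~\ref{tsplit} states that, for an arbitrary MLR,
\emph{$\la$ splits off if and only if none of the functions~\eqref{Q} depends on $\la$}.
\item For strongly irreducible MLRs, Theorem~\ref{trem} gives a necessary and sufficient
condition for removability itself. Suppose, for example, that there is no explicit
dependence on $t$ and that $\det M$, $\Tr W$ do not contain $\la$. Then
\emph{$\la$ is nonremovable if and only if one of the functions~\eqref{Q} depends on it}.
\end{itemize}
\textbf{b) A complete invariant.}
\begin{itemize}
\item By Theorem~\ref{tcomp}, for any MLR the polynomial~\eqref{P} determines the traces
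of all products of the matrices $\nabla^k(\Delta^j)$, $k\in\bZ$. It determines a strongly
irreducible MLR up to a GT and a scalar factor independent of $u$.
\end{itemize}
\textbf{c) Nonlocal GTs, MTs, and partial difference equations.}
\begin{itemize}
\item By Theorem~\ref{tnonloc}, a parameter which occurs in~\eqref{Q} cannot be removed
by GTs depending rationally on any $\la$-independent nonlocal variables.
\item By Theorem~\ref{tmt}, splitting off is invariant under MTs. Everything detected by
the invariants of~\cite{Ig1}, for all MTs together, is detected by~\eqref{Q}
and~\eqref{P}. For $N\ge2$ we also determine exactly when the test of~\cite{Ig1} succeeds
for some MT.
\item Theorem~\ref{tdlp} extends the nonremovability test to Lax pairs of partial
difference equations. We apply it to the discrete Lax pairs constructed in~\cite{Ig1}.
\end{itemize}

All these results depend on Theorem~\ref{tlie}, which says that the linear span of the
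matrices $\nabla^k(\Delta^j)$ is the Lie algebra of an algebraic group.

Two restrictions are unavoidable. Without irreducibility, traces characterize splitting
off but not removability (Example~\ref{etri}). Without rationality in $u$, the quadratic
traces~\eqref{Q} are not sufficient (Example~\ref{eexp}).
Earlier work is discussed in Section~\ref{scomp}.

\subsection{Conventions and notation}
\begin{itemize}
\item $\mer$ is the field of meromorphic functions of $\la\in\bC$.
\item The symbols $n$, $t$, $u^j_k$ ($j=1,\dots,N$, $k\in\bZ$) are independent variables,
and $\pd^j_k=\pd/\pd u^j_k$. For $N=1$ the upper indices are omitted.
\item We use three fields of rational functions:
\[
K=\mer(n,t,u^j_k),\qquad K_0=\bC(n,t,u^j_k),\qquad F=\mer(n,t).
\]
Thus $K_0$ consists of the functions independent of $\la$, and $F$ of the functions
independent of $u$. Matrices have entries in $K$ unless another field is named.
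\item $\oK$ is an algebraic closure of $K$, and similarly for other fields.
\item $E_{ab}$ are the matrix units. A block triangular matrix may have just one block.
\end{itemize}

\section{Results on semi-discrete matrix Lax representations}
\subsection{The general theory}

Let $\sh$ be the $\mer$-linear automorphism of $K$ with $\sh(n)=n+1$, $\sh(t)=t$,
$\sh(u^j_k)=u^j_{k+1}$. Fix an equation
\begin{equation}
\label{eq}
u^j_t=f^j,\qquad f^j\in K_0,\qquad j=1,\dots,N.
\end{equation}
Its total derivative $\Dt=\pd_t+\sum_{j,k}\sh^k(f^j)\,\pd^j_k$ commutes with $\sh$.

\begin{definition}
\label{dmlr}
An \emph{MLR} for~\eqref{eq} is a pair of $d\times d$ matrices $(M,W)$ such that $M$ is
invertible and $\Dt(M)=\sh(W)M-MW$.
A \emph{morphism} from $(M,W)$ to an MLR $(\hM,\hW)$, possibly of another size, is a
matrix $X$ with
\[
\sh(X)M=\hM X,\qquad \Dt(X)=\hW X-XW.
\]
If $X$ is surjective, $(\hM,\hW)$ is a \emph{quotient} of $(M,W)$. If $X$ is invertible,
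it is a \emph{GT}, and the two MLRs are \emph{gauge equivalent}.
The parameter is \emph{removable} if $(M,W)$ is gauge equivalent to an MLR over $K_0$.
An MLR over $F$ is called \emph{trivial}.
The \emph{tensor product} of MLRs $(C,B)$ and $(M,W)$ is the MLR
$(C\otimes M,\;B\otimes\Id+\Id\otimes W)$.
\end{definition}

\begin{remark}
\label{rF}
Let $y\in K^r$ satisfy $\sh(y)=Cy+b$, where $C$ and $b$ are over $F$. Then $y\in F^r$.
Indeed, if $k$ were the largest index such that $y$ depends on some $u^j_k$, only the
left-hand side would depend on $u^j_{k+1}$.
In particular, an MLR $(M,W)$ is trivial as soon as $M$ is over $F$.
\end{remark}

A subspace $V\subset K^d$ is \emph{invariant} for $(M,W)$ if $MV=\sh(V)$ and
$\Dt(v)-Wv\in V$ for all $v\in V$. If the columns of $X$ form a basis of such a subspace,
the relations
\begin{equation}
\label{sub}
MX=\sh(X)C,\qquad WX-\Dt(X)=XB
\end{equation}
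define an MLR $(C,B)$, as one sees by applying $\Dt$ to the first relation.
Then $X$ is a morphism from $(C,B)$ to $(M,W)$, and a change of basis acts on $(C,B)$ as
a GT.

For $M\in\GL_d(K)$, the objects introduced in~\cite{Ig1,Ig2} are
\begin{equation}
\label{delta}
\nabla(X)=\sh(M^{-1}XM),\qquad
\Delta^j=\sum_{l\in\bZ}\nabla^{-l}\big(\pd^j_l(M)M^{-1}\big).
\end{equation}
We shall interpret them as logarithmic derivatives of transfer matrices.

\begin{definition}
\label{dtheta}
Let $M\in\GL_d(K)$. For $a<b$ put
\[
\Pi_{b,a}=\sh^{b-1}(M)\cdots\sh^{a+1}(M)\,\sh^a(M),\qquad
\Pi_{a,b}=\Pi_{b,a}^{-1},\qquad \Pi_{a,a}=\Id.
\]
The \emph{characteristic matrices} of $M$ are
\begin{equation}
\label{theta}
\Th^j_k=\Pi_{0,b}\cdot\pd^j_k(\Pi_{b,a})\cdot\Pi_{a,0},\qquad a\ll k\ll b.
\end{equation}
The right-hand side does not depend on $a,b$ once $a\le s<b$ for all $s$ such that
$\sh^s(M)$ involves $u^j_k$.
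Let $\fg=\fg(M)$ be the $K$-linear span of all $\Th^j_k$, and let $\cA$ be the unital
associative $K$-algebra generated by them. We call $M$, and any MLR $(M,W)$,
\emph{strongly irreducible} if $\cA$ is the algebra of all $d\times d$ matrices.
\end{definition}

Objects attached to a second matrix $\hM$ are marked by a hat. We set
\[
\sigma(X)=M^{-1}\sh(X)M,\qquad \delta(X)=\Dt(X)-[W,X].
\]
The map $\sigma$ is a semilinear ring automorphism, so it preserves dimensions of
subspaces. The map $\delta$ is a derivation. One has $\Tr\sigma(X)=\sh(\Tr X)$ and
$\Tr\delta(X)=\Dt(\Tr X)$.

\begin{lemma}
\label{lbasic}
Let $M\in\GL_d(K)$.
\begin{enumerate}
\item One has $\Th^j_k=M^{-1}\nabla^k(\Delta^j)M$ and $\sigma(\Th^j_k)=\Th^j_{k+1}$.
\item The space $\fg$ is spanned by the $\Th^j_k$ with $k$ in any set of $d^2$
consecutive integers.
\item If $\hM$ is invertible and $\sh(X)M=\hM X$, then $X\Th^j_k=\hTh^j_kX$.
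\item If $(M,W)$ is an MLR, then $\delta(\fg)\subset\fg$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For all $s\in\bZ$ we have $\nabla^s(X)=\Pi_{1,s+1}\sh^s(X)\Pi_{s+1,1}$.
The Leibniz rule in~\eqref{theta} therefore gives
\[
M\Th^j_kM^{-1}=\sum_s\nabla^s\big(\pd^j_{k-s}(M)M^{-1}\big)=\nabla^k(\Delta^j).
\]
The second formula follows from $\sigma(M^{-1}XM)=M^{-1}\nabla(X)M$.

(2) Let $U_s$ be the span of the $\Th^j_k$ with $0\le k<s$. For some $s\le d^2$ we have
$U_s=U_{s+1}$. Then $\sigma(U_s)\subset U_s$, and equality holds by dimension. Since
$U_s$ contains the $\Th^j_0$, it equals $\fg$. Now apply powers of $\sigma$.

(3) For all $a,b$ we have $\sh^b(X)\Pi_{b,a}=\widehat\Pi_{b,a}\sh^a(X)$. If
$a\ll k\ll b$, then $\sh^a(X)$ and $\sh^b(X)$ do not involve $u^j_k$. Hence
\[
X\Th^j_k=\widehat\Pi_{0,b}\,\sh^b(X)\,\pd^j_k(\Pi_{b,a})\,\Pi_{a,0}
=\widehat\Pi_{0,b}\,\pd^j_k(\widehat\Pi_{b,a})\,\sh^a(X)\,\Pi_{a,0}=\hTh^j_kX.
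\]

(4) For all $a,b$ we have $\Dt(\Pi_{b,a})=\sh^b(W)\Pi_{b,a}-\Pi_{b,a}\sh^a(W)$. Also
$[\pd^j_k,\Dt]=\sum_{i,l}\pd^j_k(\sh^l f^i)\,\pd^i_l$, where the sum is finite.
Apply $\Dt$ to~\eqref{theta}, with $a,b$ so far from $k$ that $\sh^a(W)$, $\sh^b(W)$ do
not involve $u^j_k$ and~\eqref{theta} holds for all $(i,l)$ in this sum. The result is
$\delta(\Th^j_k)=-\sum_{i,l}\pd^j_k(\sh^l f^i)\,\Th^i_l$.
\end{proof}

By Lemma~\ref{lbasic}, one may replace $\nabla^k(\Delta^j)$ with $\Th^j_k$ in~\eqref{Q}
and~\eqref{P}, and these expressions are gauge invariant. Moreover,
\begin{equation}
\label{gram}
\Tr(\Th^i_l\Th^j_{l+k})=\sh^l(Q^{ij}_k).
\end{equation}
Each $Q^{ij}_k$ is a constant multiple of a coefficient of the quadratic form
$\Tr\big((\sum\xi_{jk}\Th^j_k)^2\big)$. So it is a universal polynomial in the
coefficients of $P_M$.

\begin{theorem}
\label{tlie}
For any $M\in\GL_d(K)$, the space $\fg\otimes_K\oK$ is the Lie algebra of an algebraic
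subgroup of $\GL_d(\oK)$. In particular, $\fg$ is closed under commutators.
\end{theorem}
\begin{proof}
Let $x_1,\dots,x_m$ be the variables $u^j_k$ with $0\le k<d^2$. Let $K'$ be the field
generated over $F$ by the other $u^j_k$, and let $\Omega$ be its algebraic closure in
$\oK$. Take a basis $e_1,\dots,e_r$ of $\fg$. Choose $a\ll0\ll b$ so that~\eqref{theta}
holds for $0\le k<d^2$ and all $\sh^a(e_i)$ are over $K'$. Let $\fh$ be the
$\Omega$-span of the $\sh^a(e_i)$, and put $\Pi=\Pi_{b,a}$.

For $0\le k<d^2$ we have $\Pi^{-1}\pd^j_k(\Pi)=\Pi_{a,0}\Th^j_k\Pi_{0,a}$. The equality
$\sigma^a(\fg)=\fg$ means that $\Pi_{a,0}\,\fg\,\Pi_{0,a}=\sh^a(\fg)$. So
Lemma~\ref{lbasic}(2) gives
\begin{equation}
\label{tangent}
\operatorname{span}_{\Omega(x)}\big\{\pd\Pi/\pd x_1,\dots,\pd\Pi/\pd x_m\big\}
=\Pi\cdot\big(\fh\otimes_\Omega\Omega(x)\big).
\end{equation}
Regard $\Pi$ as a rational map from $\Omega^m$ to $\GL_d(\Omega)$. The Zariski closure
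$Z$ of its image has the ideal $\fp=\{\psi\in\Omega[\GL_d]:\psi(\Pi)=0\}$.
By~\eqref{tangent} and the Jacobian criterion, $\dim Z=r$.

Let $\eta\in\fh$ act on $\Omega[\GL_d]$ as the left-invariant vector field
$(\eta\psi)(g)=d\psi_g(g\eta)$. By~\eqref{tangent},
$\Pi\eta=\sum_i c_i\,\pd\Pi/\pd x_i$ with $c_i\in\Omega(x)$. For $\psi\in\fp$ this gives
$(\eta\psi)(\Pi)=\sum_i c_i\,\pd(\psi(\Pi))/\pd x_i=0$. Thus $\eta\fp\subset\fp$.

Consider the algebraic group $H=\{g:Zg=Z\}$. Choose a finite-dimensional subspace
$U\subset\Omega[\GL_d]$ which is stable under right translations and contains generators
of $\fp$. Then $H$ is the stabilizer of $U\cap\fp$. In characteristic zero, the Lie
algebra of the stabilizer of a subspace is the stabilizer of that subspace in the Lie
algebra~\cite[\S13.2]{Hum}. Hence $\fh\subset\operatorname{Lie}H$.
On the other hand, $Z$ contains a coset of $H$, so $\dim H\le r=\dim\fh$.
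Therefore $\fh=\operatorname{Lie}H$. It remains to extend scalars to $\oK$ and conjugate
by $\Pi_{0,a}$.
\end{proof}

For a matrix $x$, let $\Lambda(x)\subset\oK$ be the $\bQ$-linear span of its eigenvalues.
For a $\bQ$-linear map $\varphi\colon\oK\to\bQ$, let $x_\varphi$ be the matrix which acts
as the scalar $\varphi(a)$ on the generalized eigenspace of $x$ with eigenvalue $a$.

We use Chevalley's theorem on replicas (see~\cite[\S\S4.4, 7.3]{Bor}).
Let $x$ belong to the Lie algebra of a linear algebraic group in characteristic zero, and
let $\diag(a_1,\dots,a_d)$ be its semisimple part in some basis. Then this Lie algebra
contains every $\diag(b_1,\dots,b_d)$ such that the $b_i$ satisfy all integer linear
relations satisfied by the $a_i$. Together with Theorem~\ref{tlie}, this gives
\begin{equation}
\label{replica}
x\in\fg\quad\Longrightarrow\quad x_\varphi\in\fg\otimes_K\oK\quad\text{for all }\varphi.
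\end{equation}

\begin{lemma}
\label{lker}
Let $\fn=\{x\in\fg:\Tr(xy)=0\text{ for all }y\in\fg\}$. A product of elements of $\fg$
with at least one factor in $\fn$ has zero trace.
\end{lemma}
\begin{proof}
Let $x\in\fn$ have eigenvalues $a_1,\dots,a_d$. By~\eqref{replica},
$\sum a_i\varphi(a_i)=\Tr(xx_\varphi)=0$. Applying $\varphi$, we get
$\sum\varphi(a_i)^2=0$, so all $\varphi(a_i)$ vanish. As $\varphi$ is arbitrary, $x$ is
nilpotent. Also, $\fn$ is an ideal of $\fg$, because the trace form is invariant.
By Engel's theorem, $\fn$ has a nonzero common kernel in each composition factor of the
$\fg$-module $K^d$. This kernel is a submodule. So $\fn$ acts by zero on each factor,
and the statement follows.
\end{proof}

To compare two matrices $M,\hM\in\GL_d(K)$, we apply Theorem~\ref{tlie} to their direct
sum. The Lie algebra $\fg(M\oplus\hM)$ is spanned by the pairs $(\Th^j_k,\hTh^j_k)$.

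\begin{lemma}
\label{lpair}
Suppose that $M$ and $\hM$ have the same functions~\eqref{Q}. Let $U$ be the span of the
pairs $(\Th^j_k,\hTh^j_k)$ with $0\le k<d^2$, and let
$\fr=\fg(M\oplus\hM)\cap(\fn\oplus\widehat\fn)$. Then $\fg(M\oplus\hM)=U+\fr$, and
$\Lambda(x)=\Lambda(\hat x)$ for all $(x,\hat x)\in\fg(M\oplus\hM)$.
\end{lemma}
\begin{proof}
By~\eqref{gram},
\begin{equation}
\label{same}
\Tr(\Th^i_k\Th^j_l)=\Tr(\hTh^i_k\hTh^j_l),\qquad 0\le k,l\le d^2.
\end{equation}
Using Lemma~\ref{lbasic}(2), write $\Th^j_{d^2}=\sum c_{ik}\Th^i_k$, where $0\le k<d^2$.
Put $y=\hTh^j_{d^2}-\sum c_{ik}\hTh^i_k$. By~\eqref{same}, $\Tr(y\hTh^i_l)=0$ for
$0\le l<d^2$, so $y\in\widehat\fn$. Thus $(0,y)\in\fr$ and
$(\Th^j_{d^2},\hTh^j_{d^2})\in U+\fr$.
The map $\sigma$ of $M\oplus\hM$ preserves $\fr$. Hence it maps $U+\fr$ into itself, and
onto itself by dimension. So $U+\fr$ contains all the pairs $(\Th^j_k,\hTh^j_k)$.

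It follows from this and~\eqref{same} that the bilinear form
$\Tr(xy)-\Tr(\hat x\hat y)$ vanishes on $\fg(M\oplus\hM)$, and hence on its extension to
$\oK$. Let $(x,\hat x)\in\fg(M\oplus\hM)$, and let $\varphi$ vanish on $\Lambda(\hat x)$.
By~\eqref{replica}, the pair $(x_\varphi,\hat x_\varphi)=(x_\varphi,0)$ lies in this
extension. Therefore $\Tr(x_\varphi^2)=0$. This trace is a sum of squares of rational
numbers, so $\varphi$ vanishes on $\Lambda(x)$. Hence $\Lambda(x)\subset\Lambda(\hat x)$,
and the opposite inclusion holds by symmetry.
\end{proof}

\begin{lemma}
\label{lflat}
Every MLR $(M,W)$ is gauge equivalent to a block upper triangular MLR whose block diagonal
part $(M^\flat,W^\flat)$ has completely reducible characteristic matrices.
If $(M,W)$ is over $K_0$, the GT can be taken over $K_0$.
\end{lemma}
\begin{proof}
In characteristic zero, the radical of $\cA$ is
$J=\{x\in\cA:\Tr(xy)=0\text{ for all }y\in\cA\}$. By Lemma~\ref{lbasic},
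$\sigma(\cA)=\cA$ and $\delta(\cA)\subset\cA$. Hence $\sigma(J)=J$ and
$\delta(J)\subset J$. If $V$ is an invariant subspace, then so is $JV$, because
$MJ=\sh(J)M$ and
\[
(\Dt-W)(xv)=\delta(x)v+x(\Dt-W)(v).
\]
Thus $K^d\supset JK^d\supset J^2K^d\supset\dots\supset0$ is a flag of invariant subspaces.
A basis adapted to it makes the MLR block triangular. The successive quotients are modules
over the semisimple algebra $\cA/J$, so they are completely reducible. If $M$ is over
$K_0$, so is the flag.
\end{proof}

From now on $(M^\flat,W^\flat)$ denotes the MLR constructed in this proof. Its
characteristic matrices are the block diagonal parts of those of the triangular MLR. So
their products have the same traces as for $M$, and $P_{M^\flat}=P_M$.

The next lemma is due to Igonin (\cite{Ig2}, \cite[Theorem~2]{Ig1}). We include a short
proof.

\begin{lemma}
\label{ltriv}
If all $\Th^j_k$ vanish, then $(M,W)$ is gauge equivalent to a trivial MLR.
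\end{lemma}
\begin{proof}
Let $M$ involve only the $u^j_k$ with $|k|\le p$, and put $b=4p+1$. By~\eqref{theta},
$\Pi_{b,0}$ does not depend on the $u^j_k$ with $p\le k\le3p$. Substitute generic complex
numbers for these variables in $\Pi_{b,0}=\Pi_{b,2p}\Pi_{2p,0}$. We get $\Pi_{b,0}=AG$,
where $A$ involves only shifts $k>3p$, and $G$ only shifts $k<p$. The identity
$\sh(\Pi_{b,0})M=\sh^b(M)\Pi_{b,0}$ becomes
\[
\sh(G)MG^{-1}=\sh(A)^{-1}\sh^b(M)A.
\]
The left-hand side involves only $k\le p$, and the right-hand side only $k>3p$.
So both are over $F$, and Remark~\ref{rF} applies.
\end{proof}

\begin{lemma}
\label{lint}
For MLRs $(M,W)$ and $(\hM,\hW)$, let
$\cV=\{X:X\Th^j_k=\hTh^j_kX\text{ for all }j,k\}$. Suppose that $\cV\ne0$. Then there are
a basis $X_1,\dots,X_r$ of $\cV$ and a trivial $r\times r$ MLR $(C,B)$ with the following
properties.
\begin{enumerate}
\item The block row $(X_1,\dots,X_r)$ is a morphism from the tensor product of $(C,B)$
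and $(M,W)$ to $(\hM,\hW)$.
\item The morphisms from $(M,W)$ to $(\hM,\hW)$ are exactly the sums $\sum y_aX_a$, where
$y\in F^r$ satisfies $\sh(y)=Cy$ and $\pd_t(y)=By$.
\end{enumerate}
\end{lemma}
\begin{proof}
For any MLR, the common kernel $V$ of the characteristic matrices is invariant. Indeed,
$\sh(\Th^j_k)M=M\Th^j_{k+1}$ gives $MV=\sh(V)$, and for $v\in V$ we have
$\Th^j_k(\Dt-W)(v)=-\delta(\Th^j_k)v=0$ by Lemma~\ref{lbasic}(4).
By Lemma~\ref{lbasic}(3), the MLR~\eqref{sub} induced on $V$ has zero characteristic
matrices. By Lemma~\ref{ltriv}, it is trivial in a suitable basis of $V$.

Apply this to the MLR formed by the operators $X\mapsto\hM XM^{-1}$ and
$X\mapsto\hW X-XW$ on the space of matrices. Its characteristic matrices are the operators
$X\mapsto\hTh^j_kX-X\Th^j_k$, with common kernel $\cV$. We obtain a basis of $\cV$ and a
trivial MLR $(C,B)$ such that
\[
\hM X_a=\sum_bC_{ba}\,\sh(X_b)M,\qquad \hW X_a-X_aW-\Dt(X_a)=\sum_bB_{ba}X_b.
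\]
This is statement (1). Every morphism lies in $\cV$ by Lemma~\ref{lbasic}(3). The same
relations show that $\sum y_aX_a$, with $y\in K^r$, is a morphism exactly when
$\sh(y)=Cy$ and $\Dt(y)=By$. Remark~\ref{rF} now gives (2).
\end{proof}

\begin{theorem}
\label{tcomp}
For any $d\times d$ MLRs $(M,W)$ and $(\hM,\hW)$ of equation~\eqref{eq}, the following
conditions are equivalent.
\begin{enumerate}
\item[(i)] $P_M=P_{\hM}$.
\item[(ii)] $\Tr(\Th^{j_1}_{k_1}\cdots\Th^{j_s}_{k_s})=
\Tr(\hTh^{j_1}_{k_1}\cdots\hTh^{j_s}_{k_s})$ for all $s$ and all indices.
\item[(iii)] The characteristic matrices of $M^\flat$ and $\hM^\flat$ are simultaneously
conjugate over $K$.
\end{enumerate}
They imply that $(\hM^\flat,\hW^\flat)$ is a quotient of the tensor product of a trivial
MLR and $(M^\flat,W^\flat)$.

If $(M,W)$ is strongly irreducible, they are also equivalent to the following condition.
\begin{enumerate}
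\item[(iv)] $(\hM,\hW)$ is gauge equivalent to $(\gamma M,\,W+\beta\cdot\Id)$ for some
trivial scalar MLR $(\gamma,\beta)$.
\end{enumerate}
In that case $(M,W)$ and $(\hM,\hW)$ are gauge equivalent if and only if
\begin{equation}
\label{cob}
\gamma=\sh(h)/h,\qquad\beta=\pd_t(h)/h\qquad\text{for some nonzero }h\in F.
\end{equation}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). The functions~\eqref{Q} of $M$ and $\hM$ coincide, so
Lemma~\ref{lpair} applies. By (i), $\Tr(x^m)=\Tr(\hat x^m)$ for all $(x,\hat x)\in U$ and
$m\ge0$. By Lemma~\ref{lker}, this remains true on $U+\fr=\fg(M\oplus\hM)$.
By Theorem~\ref{tlie}, this space is a Lie algebra, and its two projections are
representations. In characteristic zero, the universal enveloping algebra of a Lie algebra
is spanned by powers of elements of the Lie algebra (by the Poincar\'e--Birkhoff--Witt
theorem and polarization). So the two representations have equal traces on the whole
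enveloping algebra.

(ii)$\Rightarrow$(iii). In characteristic zero, finite-dimensional semisimple modules over
an associative algebra are isomorphic if their traces
coincide~\cite[Ch.~XVII, \S3]{Lang}. Apply this to the free algebra on the symbols
$\Th^j_k$, using Lemma~\ref{lflat}. The implication (iii)$\Rightarrow$(i) is clear.

Under (iii), the space $\cV$ of Lemma~\ref{lint} for $M^\flat$, $\hM^\flat$ contains an
invertible matrix. So the morphism $(X_1,\dots,X_r)$ is surjective, which proves the
statement about quotients.

Let $(M,W)$ be strongly irreducible, so that $M^\flat=M$. Under (iii), $\hM^\flat$ is
strongly irreducible too. It therefore has one block, and $\hM^\flat=\hM$. The space $\cV$
is then spanned by one invertible matrix, and Lemma~\ref{lint}(1) gives (iv).
Conversely, (iv) implies (i), since a factor $\gamma\in F$ does not change~\eqref{theta}.
Finally, any GT realizing (iv) can serve as $X_1$, and Lemma~\ref{lint}(2) gives the
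criterion~\eqref{cob}.
\end{proof}

We now turn to the parameter.

\begin{definition}
\label{dsplit}
The parameter \emph{splits off} from an MLR if this MLR is gauge equivalent to a block
upper triangular one whose block diagonal part is a quotient of the tensor product of a
trivial MLR and an MLR over $K_0$.
\end{definition}

The first factor here is free of $u$, and the second is free of $\la$. The basic example
is $(\gamma M^\circ,\,W^\circ+\beta\cdot\Id)$, where $(M^\circ,W^\circ)$ is an MLR over
$K_0$ and $(\gamma,\beta)$ is a trivial scalar MLR. In particular, a removable parameter
splits off.

\begin{definition}
\label{dext}
An \emph{extension} of $K_0$ is a field $L\supset K_0$ with an automorphism $\sh$ which
extends the shift. For any field $L\supset\bC$, we denote by $L^\la$ the field of
fractions of the integral domain $L\otimes_\bC\mer$. Thus $K_0^\la=K$. For an extension
$L$, the shift acts on $L^\la$ and fixes $\mer$, and the matrices $G\in\GL_d(L^\la)$ are
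called \emph{nonlocal GTs}.
\end{definition}

An extension may contain potentials, the variables of a modified equation, or wave
functions at fixed values of $\la$. The new variables must be independent of $\la$, since
a fundamental solution of the auxiliary linear system gauges any MLR to $(\Id,0)$.

\begin{remark}
\label{rspec}
An element $g\in L^\la$ is \emph{regular} at $c\in\bC$ if
$g=\sum y_i\mu_i\big/\sum y_i\mu'_i$, where $y_i\in L$, the functions
$\mu_i,\mu'_i\in\mer$ are holomorphic at $c$, and $\sum y_i\mu'_i(c)\ne0$. Then
$g(c)\in L$ is well defined. Taking the $y_i$ linearly independent over $\bC$, we see that
a nonzero $g$ is regular and has a nonzero value outside a countable set of points.

Consequently, \emph{if $g$ takes only countably many values on an uncountable set of
points, then $g\in L$}. In particular, an element of $K$ which is algebraic over $K_0$
lies in $K_0$.

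We call $c$ regular for $(M,W)$ if the entries of $M$, $M^{-1}$, $W$ are regular at $c$.
Then $(M(c),W(c))$ is an MLR over $K_0$ with characteristic matrices $\Th^j_k(c)$.
\end{remark}

The next theorem involves only the matrix $M$. It does not follow from
Lemma~\ref{lbasic}(3), because nonlocal GTs can change $P_M$. For instance, the scalar
$M=u_0$ is equivalent to $1$ over an extension containing $v\ne0$ with $\sh(v)=u_0v$.

\begin{theorem}
\label{tnonloc}
Let $M\in\GL_d(K)$, let $L$ be an extension of $K_0$, and let $G\in\GL_d(L^\la)$. Suppose
that $M'=\sh(G)MG^{-1}$ is block upper triangular and that its block diagonal part $M''$
satisfies
\begin{equation}
\label{nl}
\sh(Y)\,(C\otimes M^\circ)=M''\,Y,
\end{equation}
where $C$ is an invertible matrix over $F$, $M^\circ\in\GL_e(L)$, and $Y$ is a matrix of
rank $d$ over $L^\la$. Then $P_M$ does not depend on $\la$.

In particular, if one of the functions~\eqref{Q} depends on $\la$, then no nonlocal GT
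makes $M$ independent of $\la$.
\end{theorem}
\begin{proof}
Let $Y'$ be a right inverse of $Y$. Denote the transfer matrices of a matrix $A$ by
$\Pi_{b,a}[A]$. Iterating~\eqref{nl}, we get
\begin{equation}
\label{nlit}
\Pi_{b,0}[M'']=\sh^b(Y)\,\big(\Pi_{b,0}[C]\otimes\Pi_{b,0}[M^\circ]\big)\,Y',\qquad b>0.
\end{equation}
Choose $y_1,\dots,y_p\in L$ so that $G$, $Y$, $Y'$ are over $\bC(y_1,\dots,y_p)^\la$.
Let $\Sigma\subset\bC$ be the set of points at which $G^{\pm1}$, $Y$, $Y'$ are regular
over this field, $M^{\pm1}$ are regular over $K$, and $C$ is regular over $F$.
Its complement is countable. Put $\nu=2p+e^2$.

Fix complex numbers $\xi_{jk}$, $0\le k\le d^2$, and let $x=\sum\xi_{jk}\Th^j_k$.
We claim that
\begin{equation}
\label{bound}
\dim_\bQ\big(\Lambda(x(c_1))+\dots+\Lambda(x(c_m))\big)\le\nu
\qquad\text{for all $m$ and all }c_1,\dots,c_m\in\Sigma.
\end{equation}
For a matrix $A$ write $A_*=A(c_1)\oplus\dots\oplus A(c_m)$. The space in~\eqref{bound} is
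$\Lambda(x_*)$, and $x_*\in\fg(M_*)$. Let $\fg_L$ be the $L$-span of the characteristic
matrices of $M_*$. Choose a set $I$ of $(md)^2$ consecutive integers and an integer $b$
such that $0\ll k\ll b$ for $k\in I$. Put $\Pi=\Pi_{b,0}[M_*]$. By~\eqref{theta} with
$a=0$ and Lemma~\ref{lbasic}(2), the matrices $\Pi^{-1}\pd^j_k(\Pi)$, $k\in I$, span
$\fg_L$.

Extend each $\pd^j_k$, $k\in I$, from $K_0$ to a derivation of $L$, which is possible in
characteristic zero. Let $\mathcal D$ be the $L$-span of these derivations. The $L$-linear
map
\begin{equation}
\label{dmap}
\mathcal D\to\fg_L,\qquad \pd\mapsto\Pi^{-1}\pd(\Pi),
\end{equation}
is surjective. Let $\mathcal D'\subset\mathcal D$ consist of the derivations which
annihilate all $y_i$, all $\sh^b(y_i)$, and all entries of $\Pi_{b,0}[M^\circ]$. These are
$\nu$ linear conditions. So the image $\mathfrak u$ of $\mathcal D'$ under~\eqref{dmap}
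has codimension at most $\nu$ in $\fg_L$.

A derivation $\pd\in\mathcal D'$ annihilates $n$, $t$, $G_*$ and $\sh^b(G_*)$.
By~\eqref{nlit}, it annihilates the diagonal blocks of the block triangular matrix
$\Pi'=\Pi_{b,0}[M'_*]=\sh^b(G_*)\,\Pi\,G_*^{-1}$. Hence
\[
G_*\,\Pi^{-1}\pd(\Pi)\,G_*^{-1}=(\Pi')^{-1}\pd(\Pi')
\]
is strictly upper triangular. Thus $\mathfrak u\otimes_L\overline L$ consists of nilpotent
matrices.

The matrices $(x_*)_\varphi$ are over $\overline{K_0}$. By~\eqref{replica}, they lie in
the $\overline{K_0}$-span of the characteristic matrices of $M_*$. After an embedding of
$\overline{K_0}$ into $\overline L$ over $K_0$, they span a subspace of
$\fg_L\otimes_L\overline L$. This subspace has dimension $\dim_\bQ\Lambda(x_*)$ and
consists of diagonalizable matrices. So it has zero intersection with
$\mathfrak u\otimes_L\overline L$, which proves~\eqref{bound}.

By~\eqref{bound}, the eigenvalues of all $x(c)$, $c\in\Sigma$, lie in a finite-dimensional
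$\bQ$-space, which is a countable set. By Remark~\ref{rspec}, the coefficients of
$\det(z\cdot\Id-x)=P_M(z,\xi)$ lie in $K_0$. This holds for all complex $\xi$, so by
interpolation the polynomial $P_M$ has coefficients in $K_0$.

For the last statement, take one block, $C=1$, $Y=\Id$, and $M^\circ=M'$.
\end{proof}

\begin{theorem}
\label{tsplit}
For any MLR $(M,W)$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] None of the functions~\eqref{Q} depends on $\la$.
\item[(b)] The polynomial $P_M$ does not depend on $\la$.
\item[(c)] The traces of all products of characteristic matrices are independent of $\la$.
\item[(d)] The parameter splits off from $(M,W)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix a point $c$ regular for $(M,W)$.

(a)$\Rightarrow$(b). The matrices $M$ and $M(c)$ have the same functions~\eqref{Q}.
Let $x=\sum\xi_{jk}\Th^j_k$ with complex $\xi_{jk}$. Then
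$(x,x(c))\in\fg(M\oplus M(c))$, and Lemma~\ref{lpair} gives $\Lambda(x)=\Lambda(x(c))$.
So the eigenvalues of $x$ are algebraic over $K_0$. By Remark~\ref{rspec}, its
characteristic polynomial is over $K_0$. Interpolation in $\xi$ gives (b).

(b)$\Rightarrow$(c),(d). We have $P_{M(c)}=P_M$, and Theorem~\ref{tcomp} gives (c). The
same theorem shows that $(M^\flat,W^\flat)$ is a quotient of the tensor product of a
trivial MLR and $(M(c)^\flat,W(c)^\flat)$. By Lemma~\ref{lflat}, the latter MLR can be
taken over $K_0$. This is (d).

The implication (c)$\Rightarrow$(a) is clear, and (d)$\Rightarrow$(b) is
Theorem~\ref{tnonloc} with $L=K_0$.
\end{proof}

\begin{theorem}
\label{trem}
Let $(M,W)$ be a strongly irreducible MLR, and let $c$ be any point regular for it.
\begin{enumerate}
\item The functions~\eqref{Q} are independent of $\la$ if and only if $(M(c),W(c))$ is
gauge equivalent to $(\gamma M,\,W+\beta\cdot\Id)$ for some trivial scalar MLR
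$(\gamma,\beta)$.
\item The parameter is removable if and only if the functions~\eqref{Q} are independent of
$\la$ and this pair $(\gamma,\beta)$ satisfies~\eqref{cob}.
\item Suppose that $f^j$, $M$, $W$ do not depend explicitly on $t$. Then $\la$ is
removable from $(M,W)$ if and only if the functions~\eqref{Q} are independent of $\la$ and
$\la$ is removable from the scalar MLR $(\det M,\Tr W)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Theorem~\ref{tsplit}, the first condition means that $P_M=P_{M(c)}$. Now use
Theorem~\ref{tcomp}.

(2) Sufficiency follows from Theorem~\ref{tcomp}. Conversely, let $G$ be a GT from $(M,W)$
to an MLR $(M^\circ,W^\circ)$ over $K_0$. Then the functions~\eqref{Q} lie in $K_0$, and by
(1) the matrix $M(c)$ is strongly irreducible. Multiply $G$ by a power of $\la-c$ so that
$G$ is regular at $c$ and $G(c)\ne0$. Then $G(c)$ is a morphism from $(M(c),W(c))$ to
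$(M^\circ,W^\circ)$. By Lemma~\ref{lbasic}(3), its kernel is stable under all
$\Th^j_k(c)$, so the kernel is zero. Thus $(M,W)$ is gauge equivalent to $(M(c),W(c))$,
and Theorem~\ref{tcomp} gives~\eqref{cob}.

(3) If $G$ removes $\la$ from $(M,W)$, then $\det G$ removes it from $(\det M,\Tr W)$.
This proves necessity.

For sufficiency, take $(\gamma,\beta)$ as in (1). The constructions in Lemmas~\ref{ltriv}
and~\ref{lint} introduce no dependence on $t$, so we may assume that
$\gamma,\beta\in\mer(n)$. A scalar MLR is strongly irreducible. By the proof of (2),
$(\det M,\Tr W)$ is therefore gauge equivalent to its value at $c$, and hence to
$(\gamma^d\det M,\,\Tr W+d\cdot\beta)$. By Remark~\ref{rF}, this means that
\[
\gamma^d=\sh(g)/g,\qquad d\cdot\beta=\pd_t(g)/g\qquad\text{for some nonzero }g\in F.
\]
The function $\pd_t(g)/g$ vanishes at $t=\infty$, while $\beta$ does not depend on $t$.
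So $\beta=0$ and $g\in\mer(n)$.

Factor $\gamma$ into a constant $\zeta\in\mer$ and powers of monic irreducible polynomials
in $n$. In $\sh(g)/g$ the exponents along each $\sh$-orbit of such polynomials add up to
zero. Hence the same is true for $\gamma$, and $\gamma=\zeta\,\sh(h)/h$ with
$h\in\mer(n)$. Comparing values at $n=\infty$, we get $\zeta^d=1$, so $\zeta\in\bC$.
Thus $(M,W)$ is gauge equivalent to $(\zeta^{-1}M(c),W(c))$, which is over $K_0$.
\end{proof}

\begin{remark}
\label{rgen}
For an arbitrary MLR, $\la$ is removable exactly when $(M,W)$ is gauge equivalent to
$(M(c),W(c))$ for some regular $c$. (Evaluate a removing GT at a point where it and its
inverse are regular.) Lemma~\ref{lint}(2) reduces this question to the rational solutions
of a linear system which does not contain $u$.
\end{remark}

An MT $u^i=\Phi^i(n,t,\tilde u^j_k,\dots)$ in the sense of~\cite[Definition~4]{Ig1} embeds
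$K_0$ into the field $\widetilde K_0=\bC(n,t,\tilde u^j_k)$ of another $N$-component
equation. The embedding fixes $n,t$ and commutes with the shifts and total derivatives.
It sends each MLR to an MLR of the new equation, called its \emph{lifting}.
Denote by $\chi^j_\Phi$ the characteristic polynomial of the matrix $\Delta^j$ of the
lifting. By Newton's identities, the $\chi^j_\Phi$ carry the same information as the
invariants~\cite[eq.~(47)]{Ig1}. For the identity MT one gets~\cite[eq.~(18)]{Ig1}.

\begin{theorem}
\label{tmt}
Let $(M,W)$ and $(\hM,\hW)$ be $d\times d$ MLRs for~\eqref{eq}.
\begin{enumerate}
\item For any MT, $\la$ splits off from the lifting of $(M,W)$ if and only if it splits
off from $(M,W)$.
\item If $P_M=P_{\hM}$, then $\chi^j_\Phi=\widehat\chi^j_\Phi$ for all MTs $\Phi$ and all
$j$.
\item If some $\chi^j_\Phi$ depends on $\la$, then so does one of the functions~\eqref{Q}.
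For $N\ge2$ the converse holds, and $\Phi$ can be taken linear and invertible.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The data of Definition~\ref{dsplit} can be lifted. Conversely, if $\la$ splits off
from the lifting, apply Theorem~\ref{tnonloc} with $L=\widetilde K_0$, and then
Theorem~\ref{tsplit}.

(2) By~\eqref{theta} and the chain rule, the lifting has the characteristic matrices
\begin{equation}
\label{chain}
\widetilde\Th^j_0=\sum_{i,l}\frac{\pd\,\sh^l(\Phi^i)}{\pd\tilde u^j_0}\,\Th^i_l.
\end{equation}
The coefficients depend only on the MT. Now use Theorem~\ref{tcomp}(ii).

(3) The first statement follows from~\eqref{chain} and Theorem~\ref{tsplit}(c).
For the converse, take $i\ne j$ and $a_0,\dots,a_{d^2}\in\bC$. Consider the invertible MT
\[
u^i=\tilde u^i_0+\sum_{k=0}^{d^2}a_k\tilde u^j_{-k},\qquad
u^s=\tilde u^s_0\quad(s\ne i).
\]
For it, $\widetilde\Th^j_0=\Th^j_0+\sum_k a_k\Th^i_k$. The trace of the square of this
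matrix is a polynomial in the $a_k$. Its coefficients include nonzero constant multiples
of all $Q^{ji}_k$ and $Q^{ii}_k$. If all $\chi^j_\Phi$ are independent of $\la$, then so
are these coefficients. Varying $i,j$, we obtain all the functions~\eqref{Q}.
\end{proof}

\subsection{Examples}

\begin{example}
\label{evol}
The Volterra lattice $u_t=u_0(u_1-u_{-1})$ has the well-known MLR
\[
M=\begin{pmatrix}\la&u_0\\-1&0\end{pmatrix},\qquad
W=\begin{pmatrix}u_0&\la u_0\\-\la&u_{-1}-\la^2\end{pmatrix}.
\]
From $\Th_0=M^{-1}\pd_0(M)$ and $\Th_{\pm1}=\sigma^{\pm1}(\Th_0)$ we get
\[
\Th_{-1}=\frac{E_{11}+\la E_{12}}{u_{-1}},\qquad
\Th_0=\frac{E_{22}}{u_0},\qquad
\Th_1=\frac{u_0E_{11}-\la E_{21}}{u_0u_1}.
\]
These matrices generate the full matrix algebra. The eigenvalues of $\Delta$ are $0$ and
$1/u_0$, so the invariants~\cite[eq.~(18)]{Ig1} do not contain $\la$. On the other hand,
\[
Q_0=\frac1{u_0^2},\qquad Q_1=0,\qquad Q_2=\frac{u_1-\la^2}{u_0u_1u_2}.
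\]
By Theorem~\ref{tnonloc}, no local or nonlocal GT removes $\la$. The function $Q_2$ also
distinguishes this MLR from the one with $\la$ replaced by $2\la$.

Replacing $\la$ by $-\la$ gives $(-GMG^{-1},\,GWG^{-1})$ with $G=\diag(1,-1)$. This MLR
has the same polynomial~\eqref{P} as $(M,W)$. It is not gauge equivalent to $(M,W)$,
since $\gamma=-1$ violates~\eqref{cob}. So the scalar factor in Theorem~\ref{tcomp} cannot
be omitted.
\end{example}

\begin{example}
\label{etoda}
For the Toda lattice $u^1_t=u^1_0(u^2_0-u^2_1)$, $u^2_t=u^1_{-1}-u^1_0$, take the MLR
considered in~\cite[Example~8]{Ig1}:
\[
M=\begin{pmatrix}\la-u^2_1&u^1_0\\-1&0\end{pmatrix},\qquad
W=\begin{pmatrix}0&-u^1_0\\1&\la-u^2_0\end{pmatrix}.
\]
Here the upper indices label components. We have
\[
\Th^1_{-1}=\frac{E_{11}+(\la-u^2_0)E_{12}}{u^1_{-1}},\qquad
\Th^1_0=\frac{E_{22}}{u^1_0},\qquad
\Th^2_0=E_{12},\qquad
\Th^2_1=-\frac{E_{21}}{u^1_0}.
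\]
The MLR is strongly irreducible, and the spectra of $\Delta^1$, $\Delta^2$ do not contain
$\la$. In~\cite{Ig1} nonremovability is proved with the help of a composition of two MTs.
Our test needs only
\[
Q^{12}_2=\frac{u^2_1-\la}{u^1_0u^1_1}.
\]
By Theorems~\ref{tsplit} and~\ref{tmt}, $\la$ is also nonremovable from the lifting of
this MLR to every Miura-type modification of the Toda lattice.
\end{example}

\begin{example}
\label{etri}
For the Volterra lattice, put
\[
\rho=u_0^2+2u_0u_1+\la u_0,\qquad \omega=u_{-1}u_0(2u_0+2u_1+\la).
\]
Then $\Dt(\rho)=\sh(\omega)-\omega$, so $(\Id+\rho E_{12},\,\omega E_{12})$ is an MLR. Its
characteristic matrices are
\[
\Th_k=(2u_{k-1}+2u_k+2u_{k+1}+\la)E_{12}.
\]
All their products have zero trace, and $\la$ splits off. However, the scalar ratio of
$\Th_1$ to $\Th_0$ is gauge invariant and depends on $\la$. So $\la$ is nonremovable,
although $\det M=1$ and $\Tr W=0$. Thus Theorem~\ref{trem} needs an irreducibility
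assumption.

Now use the MT $u=\tilde u_1-\tilde u_0$ from the equation
$\tilde u_t=(\tilde u_1-\tilde u_0)(\tilde u_0-\tilde u_{-1})$. The GT
$\Id-\la\tilde u_0E_{12}$ removes $\la$ from the lifting. So nonremovability, unlike the
property in Theorem~\ref{tmt}(1), is not invariant under MTs.
\end{example}

\begin{example}
\label{eexp}
Let $A=\diag(1,\sqrt{-1})$. The non-rational matrices $M=\exp(\la u_0A)$,
$W=\la u_{-1}u_0A$ satisfy the Lax equation for the Volterra lattice, and $\Th_k=\la A$.
All $Q_k$ vanish, but $\det\Th_0$ depends on $\la$. Hence the implication
(a)$\Rightarrow$(b) of Theorem~\ref{tsplit} fails for analytic MLRs.
\end{example}

\section{A comparison with results of S.~Igonin, S.Yu.~Sakovich and M.~Marvan}
\label{scomp}

The closest works are~\cite{Ig1,Ig2}. From them we take the setting, the
objects~\eqref{delta}, their gauge covariance (Lemma~\ref{lbasic}(3) for invertible $X$),
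and the statement of Lemma~\ref{ltriv}. The idea of considering all the matrices
$\nabla^k(\Delta^j)$ appears in~\cite[Remark~11]{Ig1}, as a proposal for a future theory
of cyclic bases. The main results compare as follows.
\begin{itemize}
\item The characteristic polynomial of $\Delta^j$ is the restriction of~\eqref{P} to one
coordinate axis in the variables $\xi$. By Theorem~\ref{tmt}(2), the equality
$P_M=P_{\hM}$ implies all the necessary conditions of~\cite[Theorems~3,~4]{Ig1}.
For strongly irreducible MLRs it is also sufficient, up to the scalar
condition~\eqref{cob}.
\item By Theorem~\ref{tmt}(3), the hypotheses of~\cite[Theorems~6,~7]{Ig1} imply that one
of the functions~\eqref{Q} depends on $\la$. Under this assumption, Theorem~\ref{tnonloc}
gives a stronger conclusion, and Theorems~\ref{tsplit} and~\ref{trem} provide converses.
\end{itemize}

For zero-curvature representations of partial differential equations, characteristic
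matrices were introduced by M.~Marvan~\cite{Mar93} and S.Yu.~Sakovich~\cite{Sak95}.
Marvan~\cite{Mar02} relates nonremovability to a horizontal gauge cohomology group.
Sakovich~\cite{Sak95,Sak02} forms a cyclic basis from covariant derivatives of the
characteristic matrices and uses the coefficients of its closure equations as invariants.
The presence of the parameter in these coefficients proves nonremovability. Its absence is
treated in~\cite[Section~3]{Sak02} as an indication of removability, to be confirmed by
finding a GT.

The space $\fg(M)$ is the semi-discrete counterpart of the span of a cyclic basis, and the
ratio used in Example~\ref{etri} is a closure coefficient in Sakovich's sense.
The concluding section of~\cite{Sak02} suggests that cyclic bases should have a geometric
meaning. In the rational semi-discrete case, the proof of Theorem~\ref{tlie} supplies one:
as the interior variables vary, the transfer matrix sweeps out a dense subset of a coset
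of an algebraic group, whose Lie algebra is conjugate to $\fg(M)$.

Several ingredients of our proofs are classical.
\begin{itemize}
\item Variations of transfer matrices are a standard tool of the Hamiltonian theory of
solitons~\cite{FT}.
\item The use of $\bQ$-linear functionals in Lemmas~\ref{lker} and~\ref{lpair} comes from
Chevalley's proof of Cartan's criterion.
\item Traces of products as invariants of tuples of matrices are studied
in~\cite{Pro}. For simple Lie algebras, the fact that the determinant of a general linear
combination determines a representation is proved in~\cite{GLW}.
\end{itemize}
For an arbitrary tuple of matrices such a determinant does not determine all traces, since
it is unchanged by simultaneous transposition. It is Theorem~\ref{tlie}, applied to
$M\oplus\hM$, that makes~\eqref{P} sufficient here.

\section{Nonremovability of parameters for partial difference equations}

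Consider a partial difference equation for a function $v(n,m)$. Write
$v_{i,j}=v(n+i,m+j)$, and let $\sh$, $\mathbf T$ be the shifts in $n$, $m$.
Let $L$ be a \emph{field of dynamical variables} of the equation. By this we mean a field
generated over $\bC(n,m)$ by elements $v_{i,j}$ which satisfy the equation and all its
shifts, and on which $\sh$, $\mathbf T$ act as automorphisms.

A \emph{discrete Lax pair} (DLP) consists of matrices $M,V\in\GL_d(L^\la)$ with
$\mathbf T(M)V=\sh(V)M$. A GT $G\in\GL_d(L^\la)$ sends it to
$\big(\sh(G)MG^{-1},\,\mathbf T(G)VG^{-1}\big)$.

Even if $M$ involves only one row of the lattice, $G$ may involve other rows, which are
nonlocal with respect to the first one. Hence gauge covariance of the matrices $\Delta^j$
is not available here, and Theorem~\ref{tnonloc} takes its place.
(For tests of a different kind, aimed at recognizing fake Lax pairs, see~\cite{BH}.)

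\begin{theorem}
\label{tdlp}
Let $(M,V)$ be a DLP. Let $u^1,\dots,u^N\in L$ be such that the elements
$u^j_k=\sh^k(u^j)$ are algebraically independent over $\bC(n,m)$ and $M$ is a matrix over
$\mer(n,m,u^j_k)$. Compute~\eqref{Q} with respect to these variables. If one of the
resulting functions depends on $\la$, then no GT removes $\la$ from the DLP.
\end{theorem}
\begin{proof}
With $m$ in the role of $t$, the field $L$ is an extension of $K_0=\bC(n,m,u^j_k)$.
Theorem~\ref{tnonloc} uses neither $W$ nor $\Dt$, so it applies to $M$.
\end{proof}

In both examples below, the left-hand side of the equation is an irreducible polynomial of
degree one in each of its four corner variables. So the equation can be solved rationally
for any corner, and we take the usual field $L$. It is freely generated by the row $j=0$
together with one column (Example~\ref{ely}) or two adjacent columns
(Example~\ref{ekmx}).

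\begin{example}
\label{ely}
Let $\alpha=\alpha(m)$ be a rational function, and let $\alpha'=\alpha(m+1)$. The equation
\[
(v_{1,0}+\alpha)(v_{0,0}-\alpha)-(v_{1,1}-\alpha')(v_{0,1}+\alpha')=0
\]
has a DLP due to D.~Levi and R.I.~Yamilov. In~\cite[Example~9]{Ig1} this DLP is brought by
a GT to a form with
\[
M=\begin{pmatrix}0&\alpha-u_0\\u_0+\alpha&\la\end{pmatrix},\qquad u_k=v_{k,0}.
\]
We find
\begin{gather*}
\Th_0=\frac1{u_0^2-\alpha^2}
\begin{pmatrix}u_0-\alpha&-\la\\0&u_0+\alpha\end{pmatrix},\qquad
\Th_{-1}=\frac1{u_{-1}^2-\alpha^2}
\begin{pmatrix}u_{-1}+\alpha&0\\\la&u_{-1}-\alpha\end{pmatrix},\\
Q_1=\frac{2u_0u_1-2\alpha^2-\la^2}{(u_0^2-\alpha^2)(u_1^2-\alpha^2)}.
\end{gather*}
By Theorem~\ref{tdlp}, $\la$ is nonremovable for every $\alpha(m)$, whichever variables
$v_{i,j}$ the GT involves.
\end{example}

\begin{example}
\label{ekmx}
In~\cite[Examples~11,~12]{Ig1} the 6-point equation
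\[
v_{0,1}v_{1,0}(v_{0,0}-v_{2,0})+v_{0,0}v_{1,1}(v_{2,0}-v_{0,1})
+v_{-1,1}v_{2,0}(v_{0,1}-v_{0,0})=0
\]
is obtained as a modification of an equation of S.~Konstantinou-Rizos, A.V.~Mikhailov and
P.~Xenitidis. Two gauge equivalent DLPs are constructed for it. The first one has
\[
M=\begin{pmatrix}\la^2/u_0&\la\\\la&0\end{pmatrix},\qquad
u_k=\frac{v_{k+1,0}}{v_{k+2,0}-v_{k,0}}.
\]
The elements $u_k$ are algebraically independent, since $u_k$ involves the variable
$v_{k+2,0}$, which is absent from all $u_l$ with $l<k$. With respect to these elements,
\[
\Th_0=-\frac{\la}{u_0^2}E_{21},\qquad
\Th_{-1}=-\frac{\la}{u_{-1}^2}E_{12},\qquad
Q_1=\frac{\la^2}{u_0^2u_1^2}.
\]
By Theorem~\ref{tdlp}, the parameter is nonremovable in both DLPs.
\end{example}

\end{document}
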